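\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{prob}{Problem}
\theoremstyle{remark}
\newtheorem*{ntt}{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\x}{\mathbf{x}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Symp}{Sp}
\newcommand{\step}[1]{\par\medskip\noindent$\bullet~$\underline{#1}}

\begin{document}

\title{The number of subgroup orders of the symmetric group}
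\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L(n)$ be the number of distinct orders of subgroups of $S_n$. We find the order of magnitude of $\log L(n)$, showing that, for large $n$,
\[ (\pi\sqrt2+o(1))\sqrt{\frac{n}{\log n}}\leq \log L(n)\leq 6.6\sqrt{\frac{n}{\log n}}. \]
For solvable subgroups we obtain an asymptotic formula for the logarithm, with constant $2\pi/\sqrt3$, and we determine how large the alternating composition factors may be before this formula fails. We also show that the finite subgroups of $\GL_n(\Q)$ have $\exp(\Theta(\sqrt{n/\log n}))$ distinct orders.
\end{abstract}

\maketitle

\section{Introduction}
The problem of the number of values, which goes back to Lagrange and was set by the Paris Academy for its Grand Prix of 1860, asks how many distinct values a function of $n$ variables can take when the variables are permuted. In modern terms, it asks which integers are indices of subgroups of $S_n$. We study how many such integers there are, that is,
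\[ L(n):=\#\{|G| : G\leq S_n\}. \]
Naughton and Pfeiffer \cite[\S2.1]{NP} considered this quantity in connection with the Academy's question, and computed it for $n\leq 13$.

By Lagrange's theorem, $L(n)$ is at most the number of divisors of $n!$, which is $\exp(\Theta(n/\log n))$ \cite{EGIP}. To describe the lower bounds, put
\[ D_n:=\sqrt{\frac{n}{\log n}}. \]
Erd\H{o}s and Tur\'an \cite{ET} proved in 1968 that the cyclic subgroups of $S_n$ have $\exp((2\pi/\sqrt6+o(1))D_n)$ distinct orders. Abelian subgroups give one order for each partition into primes of an integer up to $n$, and hence $\exp((2\pi/\sqrt3+o(1))D_n)$ orders, by a theorem of Hardy and Ramanujan \cite{HR}. Thus
\begin{equation}\label{trivial}
 D_n\ll\log L(n)\ll D_n^2.
\end{equation}
We know of no earlier improvement on either bound.

\subsection{Young subgroups and products of factorials}
More is known for the subgroups $S_{m_1}\times\cdots\times S_{m_t}$, whose indices are the multinomial coefficients. Andrews, Knopfmacher and Zimmermann \cite{AKZ} observed that distinct partitions into primes give distinct indices, which leads to the constant $2\pi/\sqrt3$ again. The number $J(x)$ of products of factorials up to $x$ was estimated by De Koninck, Doyon, Razafindrasoanaivolala and Verreault \cite{DDRV}. Recently, Sanna \cite[Theorem 1.1]{San} found the order of magnitude of $\log J(x)$. His upper bound is
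\begin{equation}\label{sanna}
 \log J(x)<7.788\,\frac{\sqrt{\log x}}{\log\log x}\qquad\text{for all sufficiently large }x.
\end{equation}
The upper bounds in these two works rely on the fact that, in a product of factorials, the exponent of $p$ is a non-increasing function of $p$. The order of a general permutation group has no such property.

\subsection{Estimating $L(n)$}
Our main theorem closes the gap in \eqref{trivial}, up to a factor smaller than $3/2$.

\begin{thm}\label{main}
For large $n$,
\[ (\pi\sqrt2+o(1))D_n\leq\log L(n)\leq 6.6\,D_n. \]
The same bounds hold if $L(n)$ is replaced by the number of distinct orders of automorphism groups of graphs on $n$ vertices.
\end{thm}

Here $\pi\sqrt2=4.44\ldots$, while $2\pi/\sqrt3=3.62\ldots$, so the abelian subgroups account for only a vanishing proportion of the orders. The next result locates the source of the difference. For $k\geq4$, let $L(n,k)$ be the number of orders of those subgroups of $S_n$ that have no composition factor $A_m$ with $m>k$.

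\begin{thm}\label{threshold}
Let $k=k(n)\geq4$. Then
\[ \log L(n,k)\sim\frac{2\pi}{\sqrt3}D_n \]
if and only if $k=o(\sqrt{n\log n})$. In particular, the solvable subgroups of $S_n$ have $\exp((2\pi/\sqrt3+o(1))D_n)$ distinct orders.
\end{thm}

For the upper bounds, we write $|G|$ as a product of orders of primitive groups and pass to the vector of prime exponents. The alternating and symmetric factors give, up to a power of $2$, a non-increasing vector lying under a hyperbola. Every other primitive group $H$, of degree $m$ say, satisfies
\[ \sum_p p\,v_p(|H|)\ll m. \]
Moreover, the implied constant becomes $1+\eps$ once we omit a set of primes of relative density zero, such as the primes $p$ for which $2p+1$ is also prime. These factors therefore give a lattice point in a simplex that contains hardly more points than the one coming from abelian groups. This step uses the classification of finite simple groups, except in the solvable case. The bound \eqref{sanna} is needed only for the numerical value $6.6$.

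We do not obtain an asymptotic formula for $\log L(n)$ itself.

\begin{prob}
Does $\log L(n)/D_n$ converge as $n\to\infty$?
\end{prob}

\subsection{A linear variant}
Let $L_\Q(n)$ be the number of distinct orders of finite subgroups of $\GL_n(\Q)$, or equivalently of crystallographic point groups in dimension $n$. Permutation matrices show that $L_\Q(n)\geq L(n)$. The logarithms of the two counts turn out to be comparable.

\begin{thm}\label{linear}
For $n\geq2$, we have $\log L_\Q(n)\asymp D_n$.
\end{thm}

\begin{ntt}
The letter $p$ denotes a prime, $v_p$ is the $p$-adic valuation, and $\varphi$ is Euler's function. We put $B(N):=\sum_p p\,v_p(N)$. This function is completely additive, and $B(N)\leq N$. A \emph{giant} is one of the groups $A_m$, $S_m$ with $m\geq5$, in its natural action. A \emph{dyadic block} is an interval $(u,2u]$ with $u\in\{1,2,4,\ldots\}$. Implied constants are absolute unless a dependence is indicated.
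\end{ntt}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Counting products}
We first count the two kinds of products that will occur. Call a completely additive function $W$ \emph{admissible} if $W(p)>0$ for all $p$ and
\[ \#\{p : W(p)\leq x\}\sim\frac{x}{\log x}\qquad(x\to\infty). \]
For example, $B$ is admissible. Write $R_W(x):=\#\{N\geq1 : W(N)\leq x\}$.

\begin{lem}\label{simplex}
Fix an admissible $W$ and a set of primes $\cP$ of relative density $1$.
\begin{enumerate}
\item[(a)] We have $\log R_W(x)\leq(2\pi/\sqrt3+o(1))D_x$.
\item[(b)] There are $\exp((2\pi/\sqrt3+o(1))D_n)$ vectors $\x\in\Z_{\geq0}^{\cP}$ with $\sum_p px_p\leq n$.
\item[(c)] There are $\exp((\pi\sqrt2+o(1))D_n)$ vectors $\x\in\Z^{\cP}$ with $\sum_p p|x_p|\leq n$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider a fixed family of positive weights $w$ with counting function $\nu(x)\sim x/\log x$, and put $F(s):=\prod_w(1-e^{-sw})^{-1}$. As $s\to0^+$, partial summation gives
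\begin{equation}\label{euler}
 \log F(s)=\int_0^\infty\frac{\nu(u/s)}{e^u-1}\,\mathrm{d}u\sim\frac{\pi^2}{6s\log(1/s)}.
\end{equation}
Indeed, the range $u<\sqrt s$ contributes $O_\nu(s^{-1/2})$. In the remaining range $\nu(u/s)\ll_\nu u/(s\log(1/s))$, so dominated convergence applies. Taking $s_x:=\pi/\sqrt{3x\log x}$, we get
\begin{equation}\label{saddle}
 e^{xs_x}F(s_x)=\exp\big((2\pi/\sqrt3+o(1))D_x\big).
\end{equation}
For the weights $W(p)$ we have $R_W(x)\leq e^{xs}F(s)$ for every $s>0$, which proves (a).

The Tauberian theorem of Hardy and Ramanujan \cite[Theorem A]{HR} implies that, for $b_j\geq0$ and $c>0$,
\[ \log\sum_{j\geq0}b_je^{-js}\sim\frac{c}{s\log(1/s)}\quad\Longrightarrow\quad\log\sum_{j\leq n}b_j\sim\sqrt{8c}\,D_n. \]
Take the primes in $\cP$ as weights. The generating functions for (b) and (c) are $F(s)$ and $F(s)^2/F(2s)$. By \eqref{euler}, they correspond to $c=\pi^2/6$ and $c=\pi^2/4$, respectively.
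\end{proof}

Let $Y(n,k)$ be the number of integers of the form $\prod_i m_i!$ with $2\leq m_i\leq k$ and $\sum_i(m_i-1)\leq n$, including the empty product. Put $Y(n):=Y(n,\infty)$. The next proof uses the monotonicity of the exponents, as in \cite{DDRV,San}. The sum of binomial coefficients over dyadic blocks follows the treatment of large primes by Sabuncu and T\'afula \cite{ST}.

\begin{lem}\label{factorials}
The following estimates hold.
\begin{enumerate}
\item[(a)] $\log Y(n)\ll D_n$.
\item[(b)] If $k=o(\sqrt{n\log n})$, then $\log Y(n,k)=o(D_n)$.
\item[(c)] $\log Y(n)\leq(7.788/\sqrt2+o(1))D_n$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $N$ be counted by $Y(n,k)$. By Legendre's formula, $v_p(m!)$ is non-increasing in $p$ and is at most $(m-1)/(p-1)$. So the exponents $v_p(N)$ in a dyadic block $(u,2u]$ form a non-increasing sequence of length $a_u\ll u/\log(2u)$, with terms at most $b_u:=\lfloor n/u\rfloor$. They vanish if $u\geq k$. Hence
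\[ \log Y(n,k)\leq\sum_{u=2^i<k}\log\binom{a_u+b_u}{a_u}. \]
From $\binom{a+b}{a}\leq(e(1+b/a))^a$ and symmetry, we have
\[ \log\binom{a+b}{a}\ll\min\{a^{2/3}b^{1/3},\ a^{1/3}b^{2/3}\}. \]
Put $z:=\sqrt{n\log n}$ and fix $0<\delta\leq1$. For $n$ large in terms of $\delta$, the blocks with $u\leq\delta z$ and those with $u>z$ contribute, respectively,
\[ \ll\sum_{u=2^i\leq\delta z}\frac{(nu)^{1/3}}{(\log 2u)^{2/3}}\ll\delta^{1/3}D_n
\qquad\text{and}\qquad
\ll\sum_{u=2^i>z}\frac{n^{2/3}}{(u\log n)^{1/3}}\ll D_n. \]
Taking $\delta=1$ gives (a), and letting $\delta\to0$ gives (b).

For (c), put $y:=\sqrt n(\log n)^2$. At most $n/(y-1)$ of the $m_i$ exceed $y$, and these can be chosen in $\exp(O(\sqrt n/\log n))=\exp(o(D_n))$ ways. Since $m!\leq m^{m-1}$, the product of the remaining factorials is at most $y^n$. Thus $Y(n)\leq J(y^n)\exp(o(D_n))$. As $\log(y^n)\sim\frac12n\log n$, the claim follows from \eqref{sanna}.
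\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Estimating $L(n)$}

\subsection{Subgroups with distinct orders}
From now on, $\cP$ is the set of primes that remain after deleting the least prime of each dyadic block. It has relative density $1$, and its least element is $7$. Define
\[ X_n:=\Big\{\x\in\Z^{\cP} : \sum_p p|x_p|\leq n\Big\},\qquad
G(\x):=\prod_{x_p>0}(\Z/p\Z)^{x_p}\times\prod_{x_p<0}(S_{p-1})^{-x_p}. \]
For $\x\in X_n$, the group $G(\x)$ embeds in $S_n$, with the factors acting on disjoint sets.

\begin{lem}\label{inject}
The orders $|G(\x)|$, for $\x\in X_n$, are distinct.
\end{lem}
\begin{proof}
Put $x_p:=0$ for $p\notin\cP$, and write $x_p^{\pm}:=\max\{\pm x_p,0\}$. We recover $\x$ from $|G(\x)|$ one dyadic block at a time, in decreasing order.

Suppose that $x_p$ is known for all $p>2u$. Then so is the integer
\[ N:=\prod_{p\leq2u}p^{x_p^+}\big((p-1)!\big)^{x_p^-}. \]
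For primes $u<p<p'\leq2u$ we have $p\leq p'-1<2p$, so $v_p((p'-1)!)=1$. It follows that
\[ v_p(N)=x_p^++\sum_{p<p'\leq2u}x_{p'}^-\qquad(u<p\leq2u). \]
If $p<p'$ are consecutive primes of the block, subtracting the two formulas gives
\[ x_{p'}=v_{p'}(N)-v_p(N)+x_p^+. \]
Since $x_p=0$ for the least prime of the block, this determines $\x$ on the whole block.
\end{proof}

\subsection{Orders of primitive groups}
The upper bounds start from a version of the standard decomposition of a permutation group into primitive components.

\begin{lem}\label{decomp}
For every $G\leq S_n$ there are primitive groups $H_i$, of degrees $m_i\geq2$, such that the $H_i$ are the factors of a subnormal series of $G$ and $\sum_i(m_i-1)\leq n-1$.
\end{lem}
\begin{proof}
We show, by induction on $|G|$, that one can take $\sum_i(m_i-1)\leq n-c$, where $c$ is the number of orbits of $G$. This is clear for $G=1$. Otherwise, take an orbit with more than one point, and a $G$-invariant partition of it into the least possible number $m\geq2$ of parts. Then $G$ induces a primitive group of degree $m$ on the parts. The kernel of this action has at least $c+m-1$ orbits, and we apply the induction hypothesis to it.
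\end{proof}

The giants among the $H_i$ are covered by Lemma \ref{factorials}. The other factors are controlled by the following result.

\begin{prop}\label{weights}
There is an absolute constant $c_0$ with the following property. For every $\eps>0$ there is an admissible $W$ such that each primitive group $H$ of degree $m\geq2$ that is not a giant satisfies
\[ B(|H|)\leq c_0m\qquad\text{and}\qquad W(|H|)\leq(1+\eps)(m-1). \]
\end{prop}

The proof rests on two lemmas. For a nonabelian finite simple group $T$, let $\mu(T)$ be the least index of a proper subgroup, and let $d(T)$ be the least degree of a nontrivial complex projective representation. If $T$ is of Lie type, let $r$ be the rank of the ambient algebraic group and let $q$ be the usual field parameter. Thus $\PSL_{r+1}(q)$ and $\PSU_{r+1}(q)$ have parameters $(r,q)$. The Suzuki and Ree groups are written ${}^2B_2(q^2)$, ${}^2G_2(q^2)$ and ${}^2F_4(q^2)$, and the Tits group is treated as sporadic.

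\begin{lem}\label{lie}
Let $T$ be a simple group of Lie type with parameters $(r,q)$. Then
\[ B(|\Aut T|)\ll q^r,\qquad d(T)\gg q^r,\qquad \mu(T)\gg q^r. \]
If $T=\PSL_{r+1}(q)$, then $\mu(T)>q^r$ with finitely many exceptions. In all other cases $\mu(T)\gg q^{4r/3}$.
\end{lem}
\begin{proof}
The bound for $d(T)$ follows from the Landazuri--Seitz theorem \cite[Table 5.3.A]{KL}. The values of $\mu(T)$ are listed in \cite[Table 4]{GMPS}. For $\PSL_{r+1}(q)$ the value is $(q^{r+1}-1)/(q-1)$, with finitely many exceptions. Otherwise $\mu(T)\gg q^a$, where one may take
\begin{itemize}
\item $a=4$ for $\PSU_4(q)$;
\item $a=2r-1$ for the other unitary groups and for types $B_r$, $C_r$ (with $r\geq2$);
\item $a=2r-2$ for types $D_r$, ${}^2D_r$ (with $r\geq4$);
\item $a=2r$ for the exceptional types.
\end{itemize}
In each case $a\geq4r/3$.

For the first bound we use the order formulas \cite[Tables 5.1.A and 5.1.B]{KL}, which give $|\Out T|\ll r\log q\ll q^r$. If $T$ is classical, then $|T|$ divides a product of $q^{O(r^2)}$ and of factors $q^i\pm1$, each used at most twice. All these factors have $i\leq r$, except for one with $i=r+1$ in the linear and unitary cases, and that one is the product of $q-1$ or $q+1$ with an integer at most $2q^r$. Hence
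\[ B(|T|)\ll r^2q+\sum_{i\leq r}q^i\ll q^r. \]
If $T$ is exceptional, then $|T|$ divides a product of boundedly many integers of size $O(q^r)$. This is seen by splitting the order formula into cyclotomic polynomials, which have degree at most $r$. For the Suzuki and Ree groups one uses instead the usual factorizations over $\Z[\sqrt2]$ and $\Z[\sqrt3]$, such as $q^4+1=(q^2+\sqrt2q+1)(q^2-\sqrt2q+1)$.
\end{proof}

\begin{lem}\label{dichotomy}
Let $H$ be a primitive group of degree $m\geq2$ that is not a giant. Then one of the following holds.
\begin{enumerate}
\item[(i)] $B(|H|)\ll m/\log m$.
\item[(ii)] $|H|$ divides $f\,|\PGL_{r+1}(q)|$ for some prime power $q$ and positive integers $r,f$ with $q^r\leq m$ and $f\leq2\log_2q$.
\end{enumerate}
\end{lem}
\begin{proof}
If the socle of $H$ is abelian, then $m=q^r$ with $q$ prime, and $H\leq\AGL_r(q)\leq\PGL_{r+1}(q)$. So (ii) holds. This case includes every solvable $H$.

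Otherwise the socle is $T^t$ with $T$ nonabelian simple, and $H$ embeds in $\Aut(T)\wr S_t$. Therefore
\begin{equation}\label{socle}
 B(|H|)\leq t\,B(|\Aut T|)+t^2.
\end{equation}
By the O'Nan--Scott theorem \cite[Theorem 4.1A]{DM}, either $m\geq\mu(T)^t$ or $m\geq|T|^{t/2}$. Since $T$ has a proper subgroup of order at least $|T|^{1/2}$ \cite{Lev}, we always have $m\geq\mu(T)^t$. In particular $t\ll\log m$. By \eqref{socle}, (i) then holds for any fixed finite list of groups $T$, including the sporadic ones.

Suppose that $T=A_k$ with $k\geq10$. Then
\[ B(|\Aut T|)=B(k!)\leq\sum_{p\leq k}\frac{pk}{p-1}\ll\frac{k^2}{\log k}. \]
If $t\geq2$, then $tk^2/\log k\ll k^t/\log(k^t)\leq m/\log m$, and (i) holds. Now let $t=1$. The only proper subgroups of $A_k$ of index less than $\binom k2$ are the point stabilizers \cite[Theorem 5.2A]{DM}. As $T$ is transitive and $H$ is not a giant, we get $m\geq\binom k2$, and (i) holds again.

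Finally, suppose that $T$ is of Lie type, and apply Lemma \ref{lie}. If $t\geq2$, then $q^r\ll\sqrt m$, so $B(|H|)\ll\sqrt m\log m$. If $t=1$ and $T\neq\PSL_{r+1}(q)$, then $B(|H|)\ll q^r\ll m^{3/4}$. If $t=1$ and $T=\PSL_{r+1}(q)$, we may assume that $m>q^r$. Then (ii) holds, with $f$ the index of $\PGL_{r+1}(q)$ in $\Aut T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{weights}]
In case (ii) of Lemma \ref{dichotomy}, put $b_i:=1+q+\cdots+q^i$, so that
\begin{equation}\label{pgl}
 |\PGL_{r+1}(q)|=q^{r(r+1)/2}(q-1)^r\,b_1\cdots b_r,\qquad b_1+\cdots+b_r\leq4m.
\end{equation}
Since $r^2q\ll q^r\leq m$, this gives $B(|H|)\ll m$. The same is clear in case (i), so the first assertion holds.

\step{Exceptional primes.}
Let $K:=\lceil16/\eps\rceil$. Let $\mathcal{B}$ be the set of integers of the form $q\pm1$ or $1+q+\cdots+q^i$, where $q$ is a prime power and $i\geq2$, and put
\[ \cE_0:=\{p : jp\in\mathcal{B}\text{ for some }1\leq j\leq K\}. \]
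By the upper bound sieve \cite[Theorem 3.12]{HRi}, there are $O_K(x/(\log x)^2)$ primes $p\leq x$ for which one of the numbers $jp\pm1$, with $j\leq K$, is prime. The elements of $\mathcal{B}$ up to $Kx$ that are not adjacent to a prime number $O_K(\sqrt x\log x)$. Hence
\begin{equation}\label{sparse}
 \#(\cE_0\cap[1,x])\ll_K\frac{x}{(\log x)^2}.
\end{equation}

\step{The remaining primes.}
Put $B'(N):=\sum_{p\notin\cE_0}p\,v_p(N)$. If $b\in\mathcal{B}$, then every prime factor of $b$ outside $\cE_0$ is less than $b/K$. Also, at most one prime factor of $b$, counted with multiplicity, exceeds $\sqrt b$. Thus
\[ B'(b)\leq b/K+\sqrt b\,\log_2b\qquad(b\in\mathcal{B}). \]
We apply this to \eqref{pgl}. If $r=1$, the product is $q(q-1)(q+1)$, on which $B'$ is at most $m+2m/K+O(\sqrt m\log m)$. If $r\geq2$, then $q\leq\sqrt m$ and $r\leq\log_2m$, so $B'$ is at most $4m/K+O(\sqrt m(\log m)^2)$ on the product. In both cases of Lemma \ref{dichotomy}, therefore,
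\[ B'(|H|)\leq(1+\eps/4)m+O(m/\log m). \]
This is at most $(1+\eps/2)(m-1)$ once $m$ exceeds some $m_0=m_0(\eps)$.

Let $\cE$ consist of $\cE_0$ and all primes up to $m_0$. Every prime factor of $|H|$ is at most $m$, so for all $m\geq2$ we have
\[ \sum_{p\notin\cE}p\,v_p(|H|)\leq(1+\eps/2)(m-1). \]

\step{Choice of $W$.}
Define $W(p):=p$ for $p\notin\cE$, and $W(p):=\eps p/(4c_0)$ for $p\in\cE$. By \eqref{sparse} and the prime number theorem, $W$ is admissible. Finally,
\[ W(|H|)\leq(1+\eps/2)(m-1)+\frac{\eps}{4c_0}B(|H|)\leq(1+\eps)(m-1).\qedhere \]
\end{proof}

\subsection{Bounds for $L(n)$ and $L(n,k)$}
Fix $\eps>0$, and let $W$ be given by Proposition \ref{weights}. Apply Lemma \ref{decomp} to a group $G\leq S_n$, and let $t$ be the sum of $m_i-1$ over those $H_i$ that are giants. Then
\[ |G|=2^{-j}R\prod_{H_i\text{ giant}}m_i!,\qquad 0\leq j\leq n,\qquad W(R)\leq(1+\eps)(n-t), \]
where $R$ is the product of the orders of the other $H_i$. Each giant $H_i$ gives a composition factor $A_{m_i}$ of $G$. Hence, for every $k\geq4$,
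\begin{equation}\label{master}
 L(n,k)\leq(n+1)\sum_{t=0}^nY(t,k)\,R_W\big((1+\eps)(n-t)\big).
\end{equation}
Since $L(n)=L(n,n)$ for $n\geq4$, Lemmas \ref{simplex}(a) and \ref{factorials}(a) already give $\log L(n)\ll D_n$.

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound for $L(n)$ follows from Lemmas \ref{simplex}(c) and \ref{inject}.

\step{Upper bound.}
Put $\alpha:=7.788/\sqrt2$ and $\beta:=2\pi\sqrt{(1+\eps)/3}$. Uniformly for $0\leq t\leq n$, we have
\[ \log Y(t)\leq\alpha\sqrt{\frac{t}{\log n}}+o(D_n),\qquad
\log R_W((1+\eps)t)\leq\beta\sqrt{\frac{t}{\log n}}+o(D_n). \]
For $t\geq n/\log n$ this follows from Lemmas \ref{factorials}(c) and \ref{simplex}(a), because $\log t\sim\log n$. For smaller $t$, both left-hand sides are $o(D_n)$ by monotonicity. Now \eqref{master} and the Cauchy--Schwarz inequality give
\[ \log L(n)\leq\big(\sqrt{\alpha^2+\beta^2}+o(1)\big)D_n. \]
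Since $7.788^2/2+4\pi^2/3<43.49<6.6^2$, it suffices to take $\eps$ small.

\step{Graphs.}
Only the lower bound needs proof. Given $\x\in X_n$, take $x_p$ cycles of length $p$ whenever $x_p>0$, and $-x_p$ complete graphs on $p-1$ vertices whenever $x_p<0$. Form their disjoint union, and add a path if necessary to reach $n$ vertices. Since $\min\cP=7$, components of different kinds are not isomorphic. The resulting graph $\Gamma(\x)$ therefore satisfies
\[ \frac{|\Aut\Gamma(\x)|}{|G(\x)|}=2^j\prod_p|x_p|!\qquad\text{for some }0\leq j\leq n. \]
List the nonzero $|x_p|$ as $\lambda_1\geq\lambda_2\geq\cdots$. A sum of $i$ distinct primes is at least $i^2$, so $\lambda_i\leq n/i^2$. The list is thus determined by its first $\lceil n^{1/3}\rceil$ terms and by the multiplicities of the values up to $n^{1/3}$. Hence the ratio above takes at most $\exp(O(n^{1/3}\log n))$ values. By Lemma \ref{inject}, $|\Aut\Gamma(\x)|$ takes at least $|X_n|\exp(-o(D_n))$ values.
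\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
Let $X_n^+$ be the set of nonnegative vectors in $X_n$. The groups $G(\x)$ with $\x\in X_n^+$ are abelian, and by Lemmas \ref{simplex}(b) and \ref{inject} they have
\[ |X_n^+|=\exp\big((2\pi/\sqrt3+o(1))D_n\big) \]
distinct orders.

If $k=o(\sqrt{n\log n})$, then \eqref{master} and Lemma \ref{factorials}(b) give
\[ L(n,k)\leq R_W((1+\eps)n)\exp(o(D_n)). \]
The asymptotic formula follows from Lemma \ref{simplex}(a), as $\eps$ is arbitrary. The number of orders of solvable subgroups lies between $|X_n^+|$ and $L(n,4)$, so it satisfies the same formula.

Conversely, suppose that $k\geq z:=\delta\sqrt{n\log n}$ for some fixed $0<\delta\leq1$ and infinitely many $n$, and restrict to these $n$. For $\x\in X_n^+$, let $h(\x)$ be the number of $p\leq z$ with $x_p>0$. We may change the signs of any of these coordinates without creating a composition factor $A_m$ with $m>k$. By Lemma \ref{inject} and the Cauchy--Schwarz inequality,
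\[ L(n,k)\geq\sum_{\x\in X_n^+}2^{h(\x)}\geq|X_n^+|^2\bigg(\sum_{\x\in X_n^+}2^{-h(\x)}\bigg)^{-1}. \]
Take $s:=\pi/\sqrt{3n\log n}$ and $F(s):=\prod_{p\in\cP}(1-e^{-sp})^{-1}$. Inserting the factor $\exp(s(n-\sum_p px_p))\geq1$, we find that
\[ \sum_{\x\in X_n^+}2^{-h(\x)}\leq e^{sn}F(s)\prod_{p\in\cP,\ p\leq z}\Big(1-\frac{e^{-sp}}{2}\Big). \]
The last product has $(2\delta+o(1))D_n$ factors. Each is at most $e^{-1/16}$, because $e^{-sp}\geq e^{-\pi/\sqrt3}>1/8$. Together with \eqref{saddle}, this yields
\[ \log L(n,k)\geq\Big(\frac{2\pi}{\sqrt3}+\frac{\delta}{8}+o(1)\Big)D_n.\qedhere \]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A linear variant}
For a finite simple group $T$, put $\kappa(T):=k$ if $T\cong A_k$ with $k\geq5$, and $\kappa(T):=B(|T|)$ otherwise. For any finite group $G$, let $\kappa(G)$ be the sum of $\kappa(T)$ over the composition factors of $G$, counted with multiplicity. Since $B(k!/2)\geq2(k-2)\geq k$ for $k\geq5$, we always have $\kappa(G)\leq B(|G|)$. By Lemma \ref{decomp} and Proposition \ref{weights}, there is an absolute constant $c_1$ such that
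\begin{equation}\label{kappaperm}
 \kappa(G)\leq c_1(m-1)\qquad\text{for all }G\leq S_m.
\end{equation}

To extend this to rational matrix groups, call a finite group $G\leq\GL_n(\Q)$ \emph{linearly primitive} if $\Q^n$ is not a direct sum of two or more nonzero subspaces that are permuted, possibly trivially, by $G$. The analysis below by means of the generalized Fitting subgroup is classical; compare \cite{Col} for the complex case.

\begin{lem}\label{linprim}
There is an absolute constant $c_2$ such that $\kappa(G)\leq c_2n$ for every finite linearly primitive $G\leq\GL_n(\Q)$.
\end{lem}
\begin{proof}
The homogeneous components of $\Q^n$ for a normal subgroup of $G$ are permuted by $G$, so there is only one. The complex irreducible constituents of that subgroup are then Galois conjugate, and hence all faithful. In particular, an abelian normal subgroup is cyclic, and its order $z$ satisfies $\varphi(z)\leq n$.

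Let $Z$ be maximal among the abelian normal subgroups of $G$, let $z:=|Z|$, and let $C$ be the centralizer of $Z$. Then $|G/C|$ divides $\varphi(z)$. By maximality,
\begin{equation}\label{maximal}
 \text{every abelian normal subgroup of $G$ contained in $C$ lies in $Z$.}
\end{equation}

\step{The Fitting subgroup.}
Let $F$ be the Fitting subgroup of $C$. By \eqref{maximal}, its center is $Z$. If $F$ had nilpotency class $c\geq3$, then the term $\gamma_{c-1}(F)$ of its lower central series would be abelian and noncentral, contrary to \eqref{maximal}. So $F/Z$ is abelian, and commutators define a nondegenerate alternating pairing on it, with values in $Z$.

Suppose that a Sylow subgroup of $F/Z$ has exponent $p^e$ with $e\geq2$. Since $2e-2\geq e$, the preimage in $F$ of its subgroup of $p^{e-1}$-th powers is abelian, again contrary to \eqref{maximal}. Thus each nontrivial Sylow subgroup of $F/Z$ is a symplectic space over $\Z/p\Z$, of order $p^{2a_p}$ say. Below, $p$ runs over the primes dividing $|F/Z|$.

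\step{The order of $G$.}
Let $E$ be the product of the components of $C$, so that $E/Z(E)=T_1\times\cdots\times T_t$ with each $T_i$ nonabelian simple. The generalized Fitting subgroup $FE$ contains its centralizer in $C$, and by \eqref{maximal} this centralizer is $Z$. So $C/Z$ acts faithfully on $FE$.

The automorphisms of $F$ that are trivial on $Z$ preserve the pairing, and those also trivial on $F/Z$ form a group of order $|\mathrm{Hom}(F/Z,Z)|=|F/Z|$. Since $E$ is perfect, $\Aut E$ embeds in $\Aut(E/Z(E))$. Therefore $|G|/\prod_i|T_i|$ divides
\[ z\,\varphi(z)\,t!\prod_p p^{2a_p}|\Symp_{2a_p}(p)|\prod_{i=1}^t|\Out T_i|. \]
We have $B(z)\leq2\sum_{\ell^a\|z}\varphi(\ell^a)\ll\varphi(z)$, where $\ell$ runs over primes, and
\[ B\big(p^{2a}|\Symp_{2a}(p)|\big)\leq(a^2+2a)p+2\sum_{i=1}^ap^i\ll p^a. \]
Moreover, $\kappa(T)+|\Out T|\ll d(T)$ for every nonabelian simple group $T$. For groups of Lie type this follows from Lemma \ref{lie} and its proof. For alternating groups it holds because $d(A_k)\geq k-2$ when $k\geq9$ \cite[Proposition 5.3.7]{KL}. As the $T_i$ are composition factors of $G$, we obtain
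\begin{equation}\label{kappalin}
 \kappa(G)\ll\varphi(z)+t^2+\sum_pp^{a_p}+\sum_{i=1}^td(T_i).
\end{equation}

\step{The dimension.}
The group $FE$ has a faithful irreducible complex representation of degree at most $n$. Since $FE$ is a central product, this is a tensor product of faithful irreducible representations of $F$ and of the components. As $F/Z$ is abelian, the first of these has degree $|F/Z|^{1/2}$. Hence
\[ \prod_pp^{a_p}\prod_{i=1}^td(T_i)\leq n. \]
Every factor on the left is at least $2$. So their sum is at most $n$, and $t\leq\log_2n$. The lemma now follows from \eqref{kappalin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
The lower bound follows from Theorem \ref{main}. For the upper bound, put $c:=c_1+c_2$. We prove by induction on $n\geq1$ that every finite $G\leq\GL_n(\Q)$ satisfies
\[ \kappa(G)\leq cn-c_1. \]
If $G$ is linearly primitive, this follows from Lemma \ref{linprim}. Otherwise $G$ permutes the summands of a decomposition $\Q^n=V_1\oplus\cdots\oplus V_m$ into $m\geq2$ nonzero subspaces. Let $K$ be the kernel of this permutation action. Then $K$ has a normal series with $m$ factors, the $i$-th of which embeds in $\GL(V_i)$. By \eqref{kappaperm} and the induction hypothesis,
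\[ \kappa(G)=\kappa(G/K)+\kappa(K)\leq c_1(m-1)+(cn-mc_1)=cn-c_1. \]

Separating the alternating composition factors from the others, we can therefore write $|G|=2^{-j}R\prod_ik_i!$, where $j$, $B(R)$ and $\sum_ik_i$ all lie in $[0,cn]$. By Lemmas \ref{simplex}(a) and \ref{factorials}(a),
\[ L_\Q(n)\leq(cn+1)\,R_B(cn)\,Y(\lceil cn\rceil)\leq\exp(O(D_n)).\qedhere \]
\end{proof}

\end{document}
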